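\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Cauchy and Jacobi ensemble densities]{An elementary derivation of the relation between the Cauchy and Jacobi ensembles, and of the differential equations for their densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester and Rahman showed that for even $\beta$ the correlation functions of the Cauchy $\beta$-ensemble are, up to a trigonometric factor, analytic continuations of those of the Jacobi $\beta$-ensemble. They used this to carry known differential equations for the density, of order three for $\beta=2$ and order five for $\beta=1,4$, from the Jacobi case to the Cauchy case. We obtain the relation from one application of Cauchy's theorem, without evaluating any integral. We then derive the differential equations from the definitions, for both weights at once and without assuming that the weight is even. The simplification is that the fifth order operator is the product of a third order operator and a second order operator, both of which come from the integration by parts that settles $\beta=2$. We show too that the asserted extension of the relation to all $\beta>0$ fails at $\beta=1$, whereas the corresponding relation between moments holds for all $\beta>0$.
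\end{abstract}
\maketitle

\section{Introduction}\label{s1}
The eigenvalue density of the Gaussian unitary ensemble satisfies a linear differential equation of order three. This goes back to the 1979 work of Lawes and March \cite{LM79} on trapped fermions, and it is one way to reach the Harer--Zagier recurrence for the moments \cite{HZ86}. In the orthogonal and symplectic cases the recurrence has five terms \cite{Le09} and the differential equation has order five \cite{WF14}. Equations of the same orders were found for the Laguerre and Jacobi weights in \cite{RF21}, and have lately been used to study edge expansions \cite{FRS26a,FRS26b}. The remaining classical weight, that of Cauchy, was treated for $\beta=2$ by Assiotis et al.~\cite{ABGS21}, and for $\beta=1,2,4$ by Forrester and Rahman \cite{FR21}. Our aim is to give a simpler proof of the main result of the latter paper.

The ensembles in question have eigenvalue probability density function (PDF) proportional to
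\begin{equation}\label{W}
W_N(x_1,\dots,x_N)=\prod_{l=1}^N w(x_l)\prod_{1\le j<l\le N}|x_l-x_j|^\beta
\end{equation}
on $I^N$. For the Jacobi ensemble $I=(-1,1)$ and
\begin{equation}\label{wJ}
w^{(J)}(x)=(1-x)^a(1+x)^b,\qquad a,b>-1,
\end{equation}
while for the Cauchy ensemble $I=\mathbb R$ and
\begin{equation}\label{wC}
w^{(Cy)}(x)=(1-ix)^{\eta}(1+ix)^{\bar\eta},\qquad \eta=-\tfrac{\beta}{2}(N-1)-1-\alpha,\qquad \Re\alpha>-\tfrac12 .
\end{equation}
The $k$-point correlation function is
\begin{equation}\label{rho}
\rho_{(k)}(x_1,\dots,x_k)=\frac{N!}{(N-k)!}\,
\frac{\int_{I^{N-k}}W_N\,dx_{k+1}\cdots dx_N}{\int_{I^N}W_N\,dx_1\cdots dx_N},
\end{equation}
and $\rho_{(1)}$ is the density.

The result of \cite{FR21} has two parts. The first \cite[Props.~2.4 and 2.9]{FR21} is that for even $\beta$,
\begin{equation}\label{main}
\rho^{(Cy)}_{(k)}(ix_1,\dots,ix_k)=\bigg(-\frac{\sin\pi(\alpha+\bar\alpha)}{2\sin\pi\alpha\,\sin\pi\bar\alpha}\bigg)^{k}
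\rho^{(J)}_{(k)}(x_1,\dots,x_k)\Big|_{a=\bar\eta,\ b=\eta},
\end{equation}
the RHS being defined by analytic continuation in $a,b$. For real $\alpha$ the prefactor is $(-\cot\pi\alpha)^k$. The proof given there evaluates the moments of each weight, by the beta integrals of Euler and Cauchy, and matches them using the reflection formula for the gamma function. The normalisations are then compared, and after them the correlations.

The second part \cite[Props.~3.3 and 3.5]{FR21} is that $\rho^{(Cy)}_{(1)}$ satisfies an explicit linear differential equation, of order three for $\beta=2$, and of order five for $\beta=1,4$ with $\alpha$ real. This is deduced from the Jacobi equations of \cite{RF21}, and most of the work lies in deriving those. That derivation uses a duality from Jack polynomial theory \cite{Ka93}, a recurrence for Selberg correlation integrals and, for $\beta=4$, a lengthy elimination in a $5\times5$ system. To reach $\beta=1$ it further uses the Stieltjes transform, the explicit low order moments, and the duality $\beta\leftrightarrow4/\beta$ for moments. The passage to the Cauchy weight at $\beta=1$ then relies on an extension of \eqref{main} to all $\beta>0$ by Carlson's theorem. For $\beta=2$ there are also derivations by orthogonal polynomials \cite{ABGS21}, \cite[App.~A]{FRS26a}, the second of which covers all the classical weights together.

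In Section \ref{s2} we prove \eqref{main} by deforming the contour that defines its RHS. No integral is evaluated, and the prefactor appears as a sum of two cotangents, one from each endpoint of $(-1,1)$. We also show that \eqref{main} is false for $\beta=1$, so that this case of the differential equation needs a different argument. In Section \ref{s3} we derive the differential equations for both weights, and for all admissible parameters, using only integration by parts and the Vandermonde determinant. The main observation is that for $\beta=1$ a second order operator sends the density to the mean \emph{square} of a characteristic polynomial, which obeys a third order equation for the same reason that the $\beta=2$ density does. The case $\beta=4$ then needs no further elimination. Section \ref{s4}, which is not required for the above, gives the relation between the two ensembles that does hold for all $\beta>0$.

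\section{Relating the correlations by a contour deformation}\label{s2}
Throughout this section $a,b$ are complex and powers take their principal values.

\begin{proposition}\label{P2.1}
Let $f(z)=(1-z)^a(1+z)^bq(z)$ with $q$ a polynomial. Suppose that $a,b\notin\mathbb Z$ and $\Re(a+b)+\deg q<-1$. With the LHS defined by analytic continuation in $a,b$, we have
\begin{equation}\label{2.1}
\int_{-1}^1f(x)\,dx=\kappa\int_{-\infty}^\infty f(-iy)\,dy,\qquad \kappa=\frac{\cot\pi a+\cot\pi b}{2}.
\end{equation}
\end{proposition}

\begin{proof}
Continue $f$ along a loop in the right half plane that leaves $0$, circles $1$ once anticlockwise, and returns to $0$. The integral over the loop is entire in $a,b$, and for $\Re a>-1$ it collapses to $(1-e^{2\pi ia})\int_0^1f$. It therefore gives the continuation of this quantity. Now enlarge the loop so that it runs from $0$ to $-iL$, along a semicircle to $iL$, and back to $0$. On the last segment $f$ has acquired the factor $e^{2\pi ia}$, and as $L\to\infty$ the semicircle does not contribute. With $C_\pm=\int_0^\infty f(\pm iy)\,dy$ this shows
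\[
\int_0^1f(x)\,dx=\frac{-i\,(C_-+e^{2\pi ia}C_+)}{1-e^{2\pi ia}}
=\frac{\cot\pi a}{2}\,(C_++C_-)+\frac i2\,(C_+-C_-).
\]
Replacing $f(z)$ by $f(-z)$ gives the same formula for $\int_{-1}^0f$, with $a$ replaced by $b$ and with $C_+,C_-$ interchanged. The sum of the two formulas is \eqref{2.1}.
\end{proof}

\begin{proposition}\label{P2.2}
Let $\beta$ be even, $\Re\alpha>-1/2$, $1\le k\le N$ and $x_1,\dots,x_k\in(-1,1)$. Then \eqref{main} holds, with its RHS read as a limit when $\alpha+\bar\alpha\in\mathbb Z$.
\end{proposition}

\begin{proof}
The LHS is continuous in $\alpha$, so we may take $\alpha+\bar\alpha\notin\mathbb Z$. Set $a=\bar\eta$, $b=\eta$. The Jacobi integrand is
\[
F(z)=\prod_{l}(1-z_l)^a(1+z_l)^b\prod_{j<l}(z_l-z_j)^\beta,
\]
and the Cauchy integrand is $F(-iy)$, up to a sign that cancels in \eqref{rho}. Since $\Re(a+b)+\beta(N-1)=-2-2\Re\alpha<-1$, Proposition \ref{P2.1} applies to $F$ in each variable. There are $N-k$ integrations in the numerator of \eqref{rho} and $N$ in the denominator, so $\rho^{(J)}_{(k)}(x)=\kappa^{-k}\rho^{(Cy)}_{(k)}(ix)$. Finally $\eta+\alpha\in\mathbb Z$, so $\kappa=-(\cot\pi\alpha+\cot\pi\bar\alpha)/2$, which is the constant in \eqref{main}.
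\end{proof}

\begin{remark}\label{R2.3}
1.~Loop contours for the beta integral are classical \cite[\S5.12]{DLMF}, as is the use of contour deformation to pass between different forms of the Selberg integral; see \cite{FW08}.

\noindent
2.~It is asserted in \cite[Remark 2.5]{FR21} that \eqref{main} with $\alpha$ real holds for all $\beta>0$. This is not so. Take $\beta=1$, $N=2$ and $w=\sigma^\eta$, where $\sigma=1+x^2$ in the Cauchy case and $\sigma=1-x^2$ in the Jacobi case. In the respective ranges of convergence, a constant multiple $\phi$ of $\sigma w$ satisfies $\phi'=-xw$ and vanishes at the ends of $I$. Hence $\int_I|y|w(y)\,dy=2\phi(0)$ and $\int_{I^2}W_2=4\int_Iw\phi$, which gives $\rho_{(1)}(0)=1/\int_I\sigma^{2\eta+1}$. As $2\eta+1=-2-2\alpha$, Proposition \ref{P2.1} yields
\[
\rho^{(Cy)}_{(1)}(0)=-\cot(2\pi\alpha)\,\rho^{(J)}_{(1)}(0)\big|_{a=b=\eta}.
\]
At $\alpha=1/3$, for example, this prefactor and $-\cot\pi\alpha$ have opposite signs.
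\end{remark}

\section{Differential equations for the densities}\label{s3}
\subsection{A factorised form}
Let $\epsilon=1$ for the Cauchy weight and $\epsilon=-1$ for the Jacobi weight. Put
\[
\sigma(x)=1+\epsilon x^2,\qquad
\ell(x)=\frac{\sigma w'}{w}=\begin{cases}2x\Re\eta+2\Im\eta,&\text{Cauchy},\\ b-a-(a+b)x,&\text{Jacobi},\end{cases}
\]
and note that $\ell'$ is a constant. Write $D=d/dx$, and introduce the polynomials
\begin{align}
Q&=\ell^2+4N(\ell'+\epsilon N)\sigma,\label{Q}\\
R[\ell,N]&=\ell(\ell+\sigma')+\big((2N-1)\ell'+\epsilon N(N+1)\big)\sigma.\label{R}
\end{align}

\begin{proposition}\label{P3.1}
For either of the weights \eqref{wJ}, \eqref{wC} and any $N\ge1$, let $r=\sigma\rho_{(1)}$. For $\beta=2$ we have
\begin{equation}\label{de2}
\big(\sigma^2D^3+\sigma\sigma'D^2-QD+\tfrac12Q'\big)\,r=0.
\end{equation}
For $\beta=1$ with $R=R[\ell,N]$, and for $\beta=4$ with $R=R[\ell/2-\sigma',2N+1]$, we have
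\begin{equation}\label{de14}
\big(\sigma^2D^3-\sigma\sigma'D^2+(\sigma\sigma''-4R)D+6R'\big)\big(\sigma^2D^2-R\big)\,r=0.
\end{equation}
\end{proposition}

The proof is given in \S\S\ref{s3.2}--\ref{s3.5}. We first check that the equations of \cite{FR21} are special cases.

\begin{remark}
For the Cauchy weight with $\beta=2$ and $\alpha=\alpha_1+i\alpha_2$,
\[
Q=4\big(\alpha_1^2x^2+2(N+\alpha_1)\alpha_2x+\alpha_2^2-N(N+2\alpha_1)\big).
\]
Putting $r=\sigma\rho_{(1)}$ in \eqref{de2} then gives \cite[Prop.~3.5]{FR21}, and for $\alpha_2=0$ the $\beta=2$ case of \cite[Prop.~3.3]{FR21}. Multiplied out, \eqref{de14} reads
\begin{multline}\label{exp}
\sigma^4r^{(5)}+5\sigma^3\sigma'r^{(4)}+\sigma^2(2\sigma'^2+7\sigma\sigma''-5R)r'''
+\sigma(6\sigma\sigma'\sigma''-2\sigma'^3-7\sigma'R+3\sigma R')r''\\
+(4R^2-\sigma\sigma''R+2\sigma\sigma'R'-3\sigma^2R'')r'+(\sigma\sigma'R''-\sigma\sigma''R'-2RR')r=0.
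\end{multline}
For the Cauchy weight with $\alpha$ real we have $R=\tilde\alpha\sigma-\tilde N+1$, where $(\tilde\alpha,\tilde N)$ is $(2\alpha(2\alpha+1),(N+2\alpha)^2)$ for $\beta=1$ and $(\alpha(\alpha-1),(2N+\alpha)^2)$ for $\beta=4$. Using $\sigma'^2=4\sigma-4$, equation \eqref{exp} becomes
\begin{multline*}
\sigma^4r^{(5)}+10x\sigma^3r^{(4)}+\sigma^2\big[(22-5\tilde\alpha)\sigma+5\tilde N-13\big]r'''
+2x\sigma\big[4(1-\tilde\alpha)\sigma+7\tilde N+1\big]r''\\
+\big[4\tilde\alpha^2\sigma^2-2\big((4\tilde\alpha-1)\tilde N+1\big)\sigma+4(\tilde N-1)^2\big]r'
-4\tilde\alpha x\big[\tilde\alpha\sigma-\tilde N+1\big]r=0.
\end{multline*}
This is the $\beta=1,4$ case of \cite[Prop.~3.3]{FR21}, in the form recorded in \cite[Remark 3.4]{FR21}. The symmetric Jacobi equations of \cite[Prop.~3.1]{FR21} follow likewise, with $R=\tilde a-(\tilde c^2-1)\sigma/4$ in the notation used there. Equation \eqref{de14} also covers non-real $\alpha$, for which the fifth order equation is not written out in \cite{FR21}.
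\end{remark}

\subsection{An integration by parts}\label{s3.2}
Let $\beta=2\lambda$ be a positive integer, let $0\le M<N$, and put $n=\beta(N-M)$. Write $W=W_M(y_1,\dots,y_M)$, the weight still being that of the $N$-point ensemble, and write $P=\prod_{j=1}^M(y_j-x)$. For $M=N-1$ we then have
\begin{equation}\label{dens}
\rho_{(1)}(x)\propto w(x)\int_{I^{M}}|P|^\beta\,W\,dy .
\end{equation}
With $u_j=1/(y_j-x)$, define $g_p$ by the power series
\[
\Phi=P^n\prod_{j=1}^M(1-tu_j)^{-\lambda}=\sum_{p\ge0}g_p\,t^p .
\]
Thus $g_p$ is $P^n$ times a form of degree $p$ in the $u_j$. For $p\le n$ it is therefore a polynomial in $x$ and $y$, and we set $G_p(x)=\int_{I^M}g_pW\,dy$.

\begin{proposition}\label{P3.3}
Let $K=\ell'+\epsilon(n+1+\lambda(M-1))$. For $0\le p\le n$, with the terms in $G_{-1}$ and $G_{n+1}$ omitted,
\begin{multline}\label{rec}
\lambda\sigma G_p'+(p+1)(n-p)\sigma G_{p+1}+p\big(\ell+(n+1-p)\sigma'\big)G_p\\
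+(\lambda M+p-1)\big(K-\epsilon(p-1)\big)G_{p-1}=0 .
\end{multline}
\end{proposition}

\begin{proof}
Put $z=x+t$, $v_j=1/(y_j-z)$, $U=\sum u_j$, $V=\sum v_j$ and $\partial_j=\partial/\partial y_j$. Since $1-tu_j=u_j/v_j$,
\[
\partial_j\log\big(\sigma(y_j)v_j\Phi W\big)=\frac{(\ell+\sigma')(y_j)}{\sigma(y_j)}-(1+\lambda)v_j+(n+\lambda)u_j+\sum_{k\ne j}\frac{2\lambda}{y_j-y_k}.
\]
Multiply by $\sigma(y_j)v_j$ and sum over $j$, using the partial fractions
\begin{gather*}
(\ell+\sigma')(y_j)v_j=\ell'+2\epsilon+(\ell+\sigma')(z)v_j,\qquad
\sigma(y_j)v_j^2=\epsilon+\sigma'(z)v_j+\sigma(z)v_j^2,\\
\sigma(y_j)u_jv_j=\epsilon+\frac{\sigma(z)v_j-\sigma(x)u_j}{t},\qquad
\frac{\sigma(y_j)v_j-\sigma(y_k)v_k}{y_j-y_k}=\epsilon-\sigma(z)v_jv_k .
\end{gather*}
The result is
\[
MK-\sigma(z)\Big(\sum_jv_j^2+\lambda V^2\Big)+(\ell-\lambda\sigma')(z)V+(n+\lambda)\frac{\sigma(z)V-\sigma(x)U}{t}.
\]
Now $\Phi_t=\lambda V\Phi$, $\Phi_{tt}=\lambda(\sum v_j^2+\lambda V^2)\Phi$ and $\Phi_t-\Phi_x=(n+\lambda)U\Phi$. So on multiplying by $\lambda t\Phi$ we obtain, with the coefficients on the RHS evaluated at $x$,
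\begin{multline}\label{div}
\frac{\lambda}{W}\sum_j\partial_j\big(\sigma(y_j)\,tv_j\Phi\,W\big)=\lambda\sigma\Phi_x-t(\sigma+\sigma't+\epsilon t^2)\Phi_{tt}\\
+\big[n\sigma+(\ell+n\sigma')t+(\ell'+(n-\lambda)\epsilon)t^2\big]\Phi_t+\lambda MKt\Phi .
\end{multline}
The coefficient of $t^p$ on the RHS is the LHS of \eqref{rec}, with $g$ in place of $G$.

It remains to see that the coefficient of $t^p$ on the LHS of \eqref{div} integrates to zero against $W$. For $p\le n$ the coefficient $h_j$ of $t^p$ in $tv_j\Phi=tu_j\Phi/(1-tu_j)$ is a polynomial, of degree at most $n-1$ in $y_j$ and at most $n$ in each other $y_k$. In the Jacobi case $\sigma(y_j)h_jW$ vanishes at $y_j=\pm1$, because $\sigma w$ does. In the Cauchy case it is $O(|y_j|^{-1-2\Re\alpha})$ at infinity, and the bound $(y_j-y_k)^2\le\sigma(y_j)\sigma(y_k)$ shows that its $y_j$-derivative is $O(\prod_l\sigma(y_l)^{-1-\Re\alpha})$, which is integrable. So in both cases $\partial_j(\sigma(y_j)h_jW)$ has integral zero.
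\end{proof}

\subsection{The square of the characteristic polynomial and the case $\beta=2$}\label{s3.3}
Let $\beta=2$ or $1$, put $\nu=2/\beta$, and take $M=N-\nu$. Then $n=2$ and $G_0=\int P^2W\,dy$. With $\omega=(\sigma^2w)^\nu$, set
\[
s=\omega G_0/\sigma,\qquad s_1=-2\nu\,\omega G_1,\qquad s_2=4\nu^2\omega G_2 .
\]
Since $\sigma\omega'=\nu(\ell+2\sigma')\omega$, the cases $p=0,1,2$ of \eqref{rec} read
\begin{equation}\label{sys}
s_1=\sigma s'-\big(\nu\ell+(2\nu-1)\sigma'\big)s,\qquad s_2=s_1'-2\nu MKs,\qquad \sigma s_2'+\nu\ell s_2=2As_1,
\end{equation}
where $A=\nu N(K-\epsilon)=N(\nu\ell'+\epsilon(N+\nu-1))$.

For $\beta=2$ we have $MK=A-\ell'-\epsilon$, and so $s_2=\sigma s''-\ell s'-(2A-\ell')s$. The last equation of \eqref{sys} becomes
\[
\sigma^2s'''+\sigma\sigma's''-(\ell^2+4A\sigma)s'+(\ell\ell'+2A\sigma')s=0 .
\]
Here $\ell^2+4A\sigma=Q$, and $s=\sigma wG_0$ is proportional to $r$ by \eqref{dens}. This proves \eqref{de2}.

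For $\beta=1$ we have $2MK=A-4\ell'-6\epsilon$, and so $s_2=\sigma s''-2(\ell+\sigma')s'-(2A-6\ell'-6\epsilon)s$. Also $R=\ell(\ell+\sigma')+(A-\ell')\sigma$ and $R'=2\ell(\ell'+\epsilon)+A\sigma'$. The last equation of \eqref{sys} now becomes
\begin{equation}\label{third}
\sigma^2s'''-\sigma\sigma's''+(\sigma\sigma''-4R)s'+6R's=0,
\end{equation}
where
\[
s=\sigma^3w^2H,\qquad H(x)=\int_{I^{N-2}}\prod_{j=1}^{N-2}(y_j-x)^2\,W_{N-2}(y)\,dy .
\]
The operator in \eqref{third} is the left factor in \eqref{de14}.

\subsection{The case $\beta=1$}\label{s3.4}
Now take $\beta=1$ and $M=N-1$, so that $n=1$. The cases $p=0,1$ of \eqref{rec} give $G_1=-G_0'/2$ and then
\begin{equation}\label{L}
\mathcal LG_0=0,\qquad \mathcal L=\sigma D^2+2(\ell+\sigma')D-2MK,
\end{equation}
where $2MK=(N-1)(2\ell'+\epsilon(N+2))$. From $(\sigma w)'=(\ell+\sigma')w$ we find, for any function $G$,
\begin{equation}\label{conj}
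(\sigma^2D^2-R)(\sigma wG)=\sigma^2w\,\mathcal LG .
\end{equation}

The density \eqref{dens} involves $|P|$ rather than $P$. We therefore repeat the derivation of \eqref{L} for $\hat G_p=\int Sg_pW\,dy$, where $S=\sgn P=\prod_j\sgn(y_j-x)$. Put $P_j=P/(y_j-x)$, so that $g_0=P$ and $g_1=\frac12\sum_jP_j$. The coefficient of $t$ in \eqref{div} is
\begin{equation}\label{p1}
\frac1{2W}\sum_j\partial_j\big(\sigma(y_j)P_jW\big)=\tfrac12\sigma\,\partial_xg_1+(\ell+\sigma')g_1+\tfrac12MKg_0 .
\end{equation}
The only new terms come from the jumps of $S$ at $y_j=x$. There $W=w(x)|P_j|W_{N-2}$, so the integral of $|P_j|W$ over the other variables is $wH$. Since $\sgn'=2\delta$, it follows that
\[
\hat G_0'=-2\hat G_1,\qquad
\hat G_1'=\int S\,(\partial_xg_1)W\,dy-MwH,\qquad
\int S\,\partial_j\big(\sigma(y_j)P_jW\big)\,dy=-2\sigma wH .
\]
Integrating \eqref{p1} against $SW$ thus gives $\mathcal L\hat G_0=6M\sigma wH$. In particular $\hat G_0$ is smooth on $I$, and by \eqref{conj}
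\begin{equation}\label{key}
(\sigma^2D^2-R)(\sigma w\hat G_0)=6(N-1)\,\sigma^3w^2H,
\end{equation}
the RHS being zero when $N=1$. As $r\propto\sigma w\hat G_0$, equations \eqref{key} and \eqref{third} together prove \eqref{de14} for $\beta=1$.

Note from \eqref{L} and \eqref{conj} that $\sigma wG_0$ is annihilated by the right factor in \eqref{de14}, and so is also a solution. This is what gives the remaining case.

\subsection{The case $\beta=4$}\label{s3.5}
For $\beta=4$ the function $\rho_{(1)}/w$ is a polynomial in $x$ whose coefficients are real analytic in the parameters. It therefore suffices to prove \eqref{de14} for $\Re\alpha>0$, respectively $a,b>0$. Then $\tilde w=\sqrt w/\sigma$ is an admissible weight for a $\beta=1$ ensemble of $2N+1$ points, with Cauchy parameter $(\alpha-1)/2$, respectively Jacobi parameters $a/2-1$, $b/2-1$. Moreover $\sigma\tilde w'/\tilde w=\ell/2-\sigma'$.

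Label the points of this ensemble $y_0<x_1<y_1<\dots<x_N<y_N$. It is known that $x_1,\dots,x_N$ form the $\beta=4$ ensemble with weight $w$ \cite{MD63,FR01}, and we recall the short proof. The functions $\phi_j=x^j\sqrt w$, $0\le j\le 2N-1$, vanish at both ends of $I$. Also $\phi_j'/\tilde w$ is a polynomial of degree $j+1$, its leading coefficient being $\epsilon j+\ell'/2<0$. By the Vandermonde formula, the PDF is therefore proportional to the determinant whose rows are the values of $(\tilde w,\phi_0',\dots,\phi_{2N-1}')$ at the $2N+1$ points. Integrate each $y_i$ over its interval, and replace the integrated rows by their partial sums. These are now the integrals from the left end of $I$ up to $x_1,\dots,x_N$ and up to the right end. The last of them is $(\int_I\tilde w,0,\dots,0)$, and expanding along it leaves the confluent Vandermonde determinant
\[
\det\begin{bmatrix}\phi_j(x_i)\\ \phi_j'(x_i)\end{bmatrix}_{\substack{1\le i\le N\\ 0\le j\le 2N-1}}=\prod_{i=1}^Nw(x_i)\prod_{1\le i<k\le N}(x_k-x_i)^4,
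\]
as required.

A point $x$ of the $\beta=1$ ensemble is one of the $x_i$ exactly when an odd number of the other $2N$ points lie to its left, that is, when $P<0$. Hence, in the notation of \S\ref{s3.4} applied to that ensemble,
\[
r\propto\sigma\tilde w\int(|P|-P)W\,dy=\sigma\tilde w\hat G_0-\sigma\tilde wG_0 .
\]
Both terms satisfy \eqref{de14} with $R=R[\ell/2-\sigma',2N+1]$. This completes the proof of Proposition \ref{P3.1}.\qed

\begin{remark}
1.~The method of \S\ref{s3.2} is that of Aomoto \cite{Ao87}, to whom the case \eqref{L} is essentially due. The identity \eqref{div} is a form of the second order equation for the power $-\beta/2$ of the characteristic polynomial, familiar from conformal field theory; see e.g.~\cite[\S3]{Ru14}. The idea of expanding such an equation about a second point to obtain equations of higher order comes from the same subject \cite{BDIZ91}. A system of the same shape as \eqref{rec} is used in \cite{RF21}, where it is reached through the duality of \cite{Ka93}.

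\noindent
2.~The factorisation \eqref{de14} was suggested by the known structure of the Virasoro Verma module of weight one at central charge $-2$, in which the singular vector at level five descends from the one at level two. In the Gaussian case, relations that couple $\beta=1,4$ to $\beta=2$, similar in spirit to \eqref{key}, are found in \cite{Le09,Na18}.

\noindent
3.~One checks from \eqref{R} that $R[\ell/2-\sigma',2N+1]=R[-\ell/2,-2N]$. The duality between the equations for $\beta=1$ and $\beta=4$, which in \cite{RF21} is imported from the duality of moments, is thus a by-product here.
\end{remark}

\section{Moments for general $\beta$}\label{s4}
Although \eqref{main} does not extend to all $\beta>0$, its consequence for averages of symmetric polynomials does. This is the form of the relation that is applied in \cite{Fo20}. It follows from the triangularity of the differential operator that defines the multivariable Jacobi polynomials; see e.g.~\cite{BF97}.

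\begin{proposition}\label{P4.1}
Let $\beta>0$ and let $f$ be a symmetric polynomial in $N$ variables. The Jacobi ensemble average $\langle f\rangle^{(J)}$ is a rational function $c_f(a,b)$, and for $\Re\alpha$ sufficiently large
\[
\langle f(-ix_1,\dots,-ix_N)\rangle^{(Cy)}=c_f(\bar\eta,\eta).
\]
\end{proposition}

\begin{proof}
With $\partial_j=\partial/\partial x_j$, define for either weight
\[
\mathcal Tg=\frac1{W_N}\sum_j\partial_j\big(\sigma(x_j)W_N\,\partial_jg\big)
=\sum_j\Big(\sigma(x_j)\partial_j^2+(\ell+\sigma')(x_j)\partial_j+\sum_{k\ne j}\frac{\beta\,\sigma(x_j)}{x_j-x_k}\,\partial_j\Big)g .
\]
This operator preserves the space of symmetric polynomials of total degree at most $\deg f$. On that space $\langle\mathcal Tg\rangle=0$, provided in the Cauchy case that $\Re\alpha$ is large. In the Jacobi case $\mathcal T$ is block triangular with respect to the degree, and its block in degree $m$ is $-m(a+b)$ plus a matrix independent of $a,b$. It is therefore invertible modulo constants for all but finitely many values of $a+b$. Hence $f=c_f+\mathcal Tg$, where the constant $c_f$ and the coefficients of $g$ are rational in $a,b$, and so $\langle f\rangle^{(J)}=c_f$. The substitution $x\mapsto-ix$, $a=\bar\eta$, $b=\eta$ turns the Jacobi operator into the negative of the Cauchy operator. Making it in $f=c_f+\mathcal Tg$ and averaging gives the second statement.
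\end{proof}

Taking $f=\sum_jx_j^{2k}$ shows that the even moments of the two densities satisfy $m^{(J)}_{2k}|_{a=\bar\eta,\,b=\eta}=(-1)^km^{(Cy)}_{2k}$ for every $\beta>0$, in the sense of analytic continuation. This gives the moment relation \cite[Eq.~(4.8)]{FR21} for non-negative integers $k$, which is thus unaffected by Remark \ref{R2.3}.

\end{document}
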